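\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Ub}{\overline U}
\newcommand{\Xb}{\overline X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\sC}{\mathsf C}
\newcommand{\sH}{\mathsf H}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Gal}{Gal}
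\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Chow rings of all modular compactifications of $\mathcal M_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Newman presented the Chow rings of the simplicially stable compactifications of $\M_{0,n}$, which are smooth. We determine the integral Chow groups and the Chow ring of every modular compactification of $\M_{0,n}$ in the sense of Smyth, smooth or not, and recover Newman's theorem as a special case. The cycle class map on $k$-cycles is always split injective once $k!$ is inverted, and we show that every prime $p\le k$ has to be inverted. The Chow groups can have arbitrary torsion, and the integral cycle class map can have a kernel.
\end{abstract}
\maketitle

\section{Introduction}
The modular compactifications of $\M_{0,n}$ were classified by Smyth in~\cite{Sm}. They are the proper open substacks of the stack of all reduced connected $n$-pointed curves of arithmetic genus $0$. They are indexed by combinatorial data $\cZ$ called extremal assignments (Definition~\ref{assignment}), and are written $\Mb_{0,n}(\cZ)$. On the curves they parameterize, any number of branches may meet at a point, and markings may collide with each other and with singular points. Each $\Mb_{0,n}(\cZ)$ is an algebraic space, stratified by the topological type of the curve, and receives a birational morphism $\pi$ from $\Mb_{0,n}$. In general it is singular.

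When the curves are nodal and the markings avoid the nodes, one obtains the simplicially stable spaces $\Mb_{0,\cK}$ of Blankers and Bozlee~\cite{BB}. These are smooth, include Hassett's spaces~\cite{Ha}, and have a well understood intersection theory. Keel~\cite{Ke} presented the Chow ring of $\Mb_{0,n}$, and Kontsevich and Manin~\cite{KM} found the linear relations among its strata. Ceyhan~\cite{Ce} extended the latter description to Hassett spaces. Ring presentations were given by Kannan, Karp and Li~\cite{KKL} for heavy/light Hassett spaces, and by Nekrasov and Panina~\cite{NP} for Alexander self-dual complexes $\cK$. The most general result so far is due to Newman.

\begin{thm}[{\cite[Theorem 1.2]{Ne}}]\label{newman}
The ring $\CH^*(\Mb_{0,\cK})$ is the quotient of the polynomial ring on the boundary divisors by the relations
\begin{align*}
&D_1\cdots D_d=0 \quad\text{if } D_1\cap\dots\cap D_d=\emptyset,\\
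&DD'=DD'' \quad\text{if } D\cap D'=D\cap D'',
\end{align*}
and the pushforwards of the WDVV relations of $\Mb_{0,n}$. It maps isomorphically to cohomology.
\end{thm}

We remove the smoothness hypothesis. For a singular space $X$, the Chow groups $\CH_*(X)$ differ from the (operational) Chow ring $\CH^*(X)$, and we compute both. Call a closed boundary stratum of $\Mb_{0,n}$ \emph{contracted} if its image under $\pi$ has smaller dimension. This is a combinatorial condition: its tree has a vertex of valence at least $4$ which is assigned by $\cZ$.

\begin{thm}[Theorems~\ref{groups}, \ref{ring} and~\ref{homology}]\label{main}
Let $X$ be any modular compactification of $\M_{0,n}$, over any field.
\begin{enumerate}
\item The group $\CH_k(X)$ is generated by the closures of the $k$-dimensional strata, and the only relations are the WDVV relations on the $(k+1)$-dimensional strata. Equivalently,
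\[\CH_*(X)=\CH_*(\Mb_{0,n})/\langle\text{contracted strata}\rangle.\]
\item The pullback $\pi^*$ identifies $\CH^*(X)$ with the subring of Keel's ring formed by the classes of degree $0$ on every contracted stratum. In particular, $\CH^k(X)=\Hom(\CH_k(X),\bZ)$.
\item Over $\bC$, the cycle class map $\cl:\CH_k(X)\to H_{2k}(X)$ is an isomorphism for $k\le1$. For every $k$, after inverting $k!$, it is split injective, the map $H^{2k}(X)\to\CH^k(X)$ induced by $\pi^*$ is surjective, and $H_{2k}(X)$ and $H_{2k+1}(X)$ are computed by explicit residue complexes.
\end{enumerate}
\end{thm}

For $X=\Mb_{0,\cK}$, part (1) is the Kontsevich--Manin description predicted in the introduction of~\cite{Ne}. We deduce Theorem~\ref{newman} from it in Section~\ref{smooth}. Our second theorem says that the other features of the smooth case do not survive, and that the set of primes inverted in part (3) is optimal.

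\begin{thm}\label{sharp}
Work over $\bC$.
\begin{enumerate}
\item For every connected finite simplicial complex $K$ of dimension $2$, there is a modular compactification $X$ such that $H_3(X)\cong H_2(K)$ and $\CH_1(X)$ is the direct sum of $H_1(K)$ and a free group.
\item For every $k$ and every prime $p\le k$, there is a modular compactification $X$ such that $\CH_k(X)/p\to H_{2k}(X;\bF_p)$ is not injective and the cokernel of $H^{2k}(X)\to\CH^k(X)$ has order divisible by $p$. The ring $\CH^*(X)$ is not generated in degree $1$.
\item For every $k$ and every prime $p<k$, there is a modular compactification $X$ such that the kernel of $\cl:\CH_k(X)\to H_{2k}(X)$ contains an element of order $p$.
\end{enumerate}
\end{thm}

Thus the cycle class map on $k$-cycles is an isomorphism for all modular compactifications if and only if $k\le1$. It is injective modulo $p$ for all of them if and only if $p>k$. One borderline question is left open: we do not know whether the kernel of the integral map can have $p$-torsion when $p=k$.

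Parts (1) and (2) of Theorem~\ref{main} are analogues of the results of Fulton and Sturmfels on toric varieties~\cite{FS}. For complete linear schemes, the duality in (2) and the rational injectivity in (3) are theorems of Totaro~\cite{To2}. For Hassett spaces, the description of $\ker\pi_*$ with real coefficients is due to Ramadas~\cite[Lemma 10.9]{Ra}. We follow~\cite{BS,Ne} in obtaining the WDVV relations from higher Chow groups. Part (3) uses the spectral sequence of the stratification, as in~\cite{Ge,Ce}, and controls its differentials by weights, as in~\cite{We,CH}. The main step in Theorem~\ref{sharp} is part (2). There we show that, on a space of pointed rational normal curves of degree $p$, the $k$-th power of a collision divisor lies in the Chow ring, while the monodromy of the branches of a $p$-fold point prevents it from being a cohomology class. To pass from (2) to (3) we multiply by a torsion class, a device taken from~\cite{To1}.

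Section 2 collects background, and Section 3 describes the strata of $\Mb_{0,n}(\cZ)$. Theorem~\ref{main} is proved in Section 4. The examples in Section 5 recover Theorem~\ref{newman} and prove Theorem~\ref{sharp}.

\subsection*{Notation}
\begin{itemize}
\item Markings are indexed by a finite set $S$ with at least three elements.
\item A \emph{space} is a separated algebraic space of finite type over a field. Chow groups and the operational Chow ring are as in~\cite[Chapters 1 and 17]{Fu}; see~\cite[Section 6.1]{EG} for algebraic spaces.
\item In statements about homology, the field is $\bC$. Coefficients are $\bZ$ unless indicated, and $H^\BM_*$ is Borel--Moore homology.
\end{itemize}

\section{Background}

\subsection{Modular Compactifications}\label{modular}
A vertex $v$ of a stable $S$-marked tree determines a partition $P_v$ of $S$. It has one block for each half edge at $v$, consisting of the markings reached through that half edge.

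\begin{definition}\label{assignment}
An \emph{extremal assignment} is a set $\cZ$ of partitions of $S$, each with at least three blocks, such that
\begin{itemize}
\item the partition into singletons is not in $\cZ$, and
\item if contracting an edge of a stable tree merges $v'$ and $v''$ into $v$, then $P_v\in\cZ$ if and only if $P_{v'},P_{v''}\in\cZ$.
\end{itemize}
A vertex $v$, or the corresponding component of a stable curve, is \emph{assigned} if $P_v\in\cZ$.
\end{definition}

This is~\cite[Definition 1.5]{Sm} in genus $0$. Indeed, contracting all edges not adjacent to $v$ shows that, under Smyth's axioms, whether $v$ is assigned depends only on $P_v$.

Every singularity of a reduced connected curve of arithmetic genus $0$ is a union of coordinate axes~\cite[Lemma 1.17]{Sm}. Such a curve is therefore determined by its components and the points at which they are glued. A pointed curve of this kind is \emph{$\cZ$-stable} if it arises from a stable curve by contracting to a point each connected component of the union of the assigned components.

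\begin{thm}[{\cite[Theorems 1.9 and 1.21]{Sm}}]
The $\cZ$-stable curves form an open substack $\Mb_{0,S}(\cZ)$ of the reduced stack of $S$-pointed reduced connected curves of genus $0$. It is an algebraic space, proper over $\bZ$, in which $\M_{0,S}$ is dense. Every modular compactification of $\M_{0,S}$ has this form.
\end{thm}

Contraction defines a surjective morphism $\pi:\Mb_{0,S}\to\Mb_{0,S}(\cZ)$; see~\cite[Section 3]{MSvAX}. It exists over $\bZ$. Indeed, Smyth obtains the $\cZ$-stable limit of a one-parameter family of smooth curves by contracting its stable limit. So the closure of the graph of the identity of $\M_{0,S}$ is finite and birational over the normal scheme $\Mb_{0,S}$, hence isomorphic to it.

We use two constructions. First, an intersection of extremal assignments is extremal. Second, for $S\subseteq S'$, let $\cZ^{S'}$ consist of the partitions of $S'$ (with at least three blocks) whose trace on $S$ lies in $\cZ$ or has at most two blocks. This is extremal: in the situation of Definition~\ref{assignment}, either the traces of $P_{v'}$ and $P_{v''}$ belong to adjacent vertices of a stable $S$-marked tree, or one of them has at most two blocks and the other is the trace of $P_v$. If $S'=S\sqcup\{z\}$, then a $\cZ^{S'}$-stable curve is a $\cZ$-stable curve with an arbitrary point $z$. In that case $\Mb_{0,S'}(\cZ^{S'})$ is the universal curve over $\Mb_{0,S}(\cZ)$.

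\subsection{Envelopes}
An \emph{envelope} is a proper morphism which is surjective on points with values in every field.

\begin{lemma}[cf.\ {\cite[Theorems 1.8 and 2.3]{Ki}}]\label{envelope}
Let $Y\to X$ and $(q_1,q_2):W\to Y\times_XY$ be envelopes of spaces. Then the following sequences are exact:
\begin{gather*}
\CH_k(W)\xrightarrow{q_{1*}-q_{2*}}\CH_k(Y)\to\CH_k(X)\to0,\\
0\to\CH^k(X)\to\CH^k(Y)\xrightarrow{q_1^*-q_2^*}\CH^k(W).
\end{gather*}
\end{lemma}
\begin{proof}
We recall the argument, since we need it for algebraic spaces. For each integral closed $V\subseteq X$, choose an integral closed $\widetilde V\subseteq Y$ mapping birationally onto $V$. Let $V'\subseteq Y$ be integral and closed, with image $V$. Its generic point and the induced point of $\widetilde V$ give a point of $Y\times_XY$ with values in the function field of $V'$. Lift this point to $W$, and let $V''$ be its closure. Then
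\[(q_{1*}-q_{2*})[V'']=[V']-\deg(V'/V)[\widetilde V].\]
So the first sequence is exact on cycles. It stays exact on Chow groups, because the divisor of a rational function on $V$ is the pushforward of its divisor on $\widetilde V$.

Envelopes are stable under base change, so the first sequence presents $\CH_*(T)$ as a quotient of $\CH_*(T\times_XY)$ for every $T\to X$. Hence an operational class on $X$ is determined by its pullback to $Y$. A class $\alpha$ on $Y$ with $q_1^*\alpha=q_2^*\alpha$ preserves the relations of this presentation, so it acts on each $\CH_*(T)$. The compatibilities required of an operational class are inherited from $\alpha$.
\end{proof}

\subsection{Arrangement Complements}
A product of spaces $\M_{0,m}$ is the complement in an affine space of finitely many hyperplanes defined over the prime field. Write $\chi:\Gal(\overline\bQ/\bQ)\to\bZ_p^\times$ for the cyclotomic character, which is surjective.

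\begin{lemma}\label{arrangement}
Let $U\subseteq\bA^a$ be the complement of finitely many hyperplanes defined over the prime field.
\begin{enumerate}
\item The higher Chow group $\CH^j(U,i)$ vanishes for $j>i$.
\item Over $\bC$, the group $H^\BM_{a+b}(U)=H^{a-b}(U)$ is free, and vanishes unless $0\le b\le a$. Under the comparison with \'etale homology, $\Gal(\overline\bQ/\bQ)$ acts on $H^\BM_{a+b}(U)\otimes\bZ_p$ by $\chi^b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds for $\bA^a$ by homotopy invariance. In general, write $U=U'\setminus U''$, where $U'$ and its hyperplane section $U''$ are complements of fewer hyperplanes. Then apply induction to the localization sequence~\cite{Bl}
\[\CH^j(U',i)\to\CH^j(U,i)\to\CH^{j-1}(U'',i-1).\]
By Brieskorn~\cite{Br}, the ring $H^*(U)$ is torsion free and generated by the classes $\frac1{2\pi i}d\log u$ of units $u$. It vanishes above degree $a$ since $U$ is affine. Part (2) follows by Poincar\'e duality.
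\end{proof}

From~\cite{Ke} we use that $\Mb_{0,m}$ has free Chow groups, that $\CH_*(\Mb_{0,m}\times T)=\CH_*(\Mb_{0,m})\otimes\CH_*(T)$ for every variety $T$, and that its cycle class map is an isomorphism. In particular the diagonal decomposes, so the intersection pairing on any product of such spaces is perfect over $\bZ$.

\section{Boundary Stratification}
Fix an extremal assignment $\cZ$, and set $Y=\Mb_{0,S}$ and $X=\Mb_{0,S}(\cZ)$.

\begin{definition}
For a stable tree $\Gamma$, set
\[U_\Gamma=\prod_{v\text{ unassigned}}\M_{0,P_v},\qquad
\Ub_\Gamma=\prod_{v\text{ unassigned}}\Mb_{0,P_v},\qquad
F_\Gamma=\prod_{v\text{ assigned}}\Mb_{0,P_v},\]
and $d(\Gamma)=\dim U_\Gamma$. The closed stratum of $Y$ indexed by $\Gamma$ is $\Mb_\Gamma=\Ub_\Gamma\times F_\Gamma$. We call $\Gamma$ \emph{contracted} if $\dim F_\Gamma>0$, and \emph{$\cZ$-stable} if no two assigned vertices are adjacent. Contracting all edges between assigned vertices of $\Gamma$ gives a $\cZ$-stable tree $\Gamma^\cZ$, and $U_{\Gamma^\cZ}=U_\Gamma$.
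\end{definition}

The $\cZ$-stable trees are the dual graphs of $\cZ$-stable curves. The unassigned vertices are the components. The assigned vertices are the points at which the number of branches plus the number of markings is at least $3$. For $\cZ$-stable $\Gamma$, let $X_\Gamma\subseteq X$ be the locus of curves with dual graph $\Gamma$, and let $\Xb_\Gamma$ be its closure. Let $X_{\le a}$ be the union of the $X_\Gamma$ with $d(\Gamma)\le a$.

\begin{prop}\label{strata}
The sets $X_{\le a}$ are closed, and $X_\Gamma$ is open and closed in $X_{\le a}\setminus X_{\le a-1}$ for $a=d(\Gamma)$. With reduced structures, we have $\pi^{-1}(X_\Gamma)=U_\Gamma\times F_\Gamma$ and $X_\Gamma\cong U_\Gamma$, and $\pi$ restricts to the projection.
\end{prop}
\begin{proof}
The contraction of a stable curve with tree $\Gamma'$ determines, and is determined by, the tree $\Gamma'^\cZ$ and the moduli of the unassigned components. So $\pi^{-1}(X_\Gamma)=U_\Gamma\times F_\Gamma$, and the geometric fibers of $\pi$ are the sets $\{u\}\times F_\Gamma$. Splitting an assigned vertex of $\Gamma'$ does not change $\Gamma'^\cZ$, while splitting an unassigned vertex lowers $d(\Gamma')$. Hence the topological assertions hold for the preimages in $Y$. They hold in $X$ because $\pi$ is proper and surjective.

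Fix a rational point of $F_\Gamma$, such as a zero-dimensional stratum. The resulting morphism $U_\Gamma\to X_\Gamma$ is proper and bijective on geometric points. It suffices to show that it is unramified, for then it is a surjective closed immersion.

Let $x$ be a geometric point of $X_\Gamma$, with curve $C$, and let $C_v$ be a component of $C$. On an \'etale neighborhood of $x$ in $X$, choose a section of the universal curve through a point of $C_v$ at which $C$ is smooth. The associated line bundle restricts on $C$ to the pullback of $\mathcal O(1)$ under the retraction $C\to C_v$. So it is globally generated on $C$, with $h^0=2$ and $h^1=0$. By cohomology and base change, near $x$ it defines a map from the universal curve to $\bP^1$. This map is the retraction on $C$ and an isomorphism on smooth fibers.

Take four markings in distinct blocks of $P_v$. The cross-ratio of their images in $\bP^1$ is a regular function near $x$. Its pullback to $Y$ is the usual cross-ratio, since the two agree over $\M_{0,S}$. As $v$ and the markings vary, these cross-ratios generate the coordinate ring of $U_\Gamma$. Therefore $U_\Gamma\to X$ is unramified.
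\end{proof}

By density, the restriction of $\pi$ to any $\Mb_\Gamma$ factors through $\Ub_\Gamma$, and its image has dimension $d(\Gamma)$. So the word ``contracted'' has the same meaning as in the introduction.

\begin{cor}\label{W}
The morphisms $\pi:Y\to X$ and
\[W:=\coprod_{\Gamma\ \cZ\text{-stable}}\Ub_\Gamma\times F_\Gamma\times F_\Gamma\longrightarrow Y\times_XY\]
are envelopes.
\end{cor}
\begin{proof}
Each $F_\Gamma$ has a rational point. Two field-valued points of $Y$ with the same image lie in the same $U_\Gamma\times F_\Gamma$ and have the same first coordinate.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Chow Groups and Chow Ring}
Let $v$ be a vertex of a stable tree $\Gamma$, and let $I_1,\dots,I_4$ be distinct blocks of $P_v$. The associated \emph{WDVV relation} is
\begin{equation}\label{wdvv}
\sum_{\Gamma':\,I_1I_2|I_3I_4}\langle\Gamma'\rangle=\sum_{\Gamma':\,I_1I_3|I_2I_4}\langle\Gamma'\rangle.
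\end{equation}
The sums run over the ways to split $v$ into two vertices with the four half edges distributed as indicated.

\begin{thm}\label{groups}
The group $\CH_k(X)$ is the quotient of $\CH_k(Y)$ by the classes of the contracted $k$-dimensional strata. It has the following presentation. The generators are the classes $[\Xb_\Gamma]$ for $\cZ$-stable $\Gamma$ with $d(\Gamma)=k$. The relations are \eqref{wdvv} for $\cZ$-stable $\Gamma$ with $d(\Gamma)=k+1$ and unassigned $v$, where
\[\langle\Gamma'\rangle=\begin{cases}[\Xb_{\Gamma'^\cZ}]&\text{if }d(\Gamma')=k,\\0&\text{if }d(\Gamma')<k.\end{cases}\]
\end{thm}
\begin{proof}
First take $\cZ=\emptyset$, so that $X=Y$. For $U=Y_{\le a}\setminus Y_{\le a-1}$, we have the exact sequence
\[\CH^{a-k}(U,1)\to\CH_k(Y_{\le a-1})\to\CH_k(Y_{\le a})\to\CH^{a-k}(U)\to0.\]
By Lemma~\ref{arrangement}(1), both outer groups vanish for $a\ge k+2$. For $a=k+1$, the last group vanishes, and the first map sends a unit on $U$ to its divisor. The group $\CH_k(Y_{\le k})$ is free on the $k$-dimensional strata. Units on a stratum are generated by constants and cross-ratios, and the divisor of a cross-ratio is the difference of the two sides of \eqref{wdvv}. This proves the theorem for $Y$.

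For general $\cZ$, apply Lemma~\ref{envelope} and Corollary~\ref{W}. The group $\CH_*(W)$ is generated by products $V\times V_1\times V_2$ of closed strata of $\Ub_\Gamma$, $F_\Gamma$ and $F_\Gamma$. Under $q_{1*}-q_{2*}$, such a product maps to $0$ if both $V_i$ have positive dimension. It also maps to $0$ if both are points, since these points are rationally equivalent in $F_\Gamma$. Otherwise it maps to plus or minus a contracted stratum, and every contracted stratum arises in this way. This proves the first assertion.

Now set the contracted trees equal to $0$ in the presentation of $\CH_k(Y)$, and consider a relation \eqref{wdvv} on $Y$. If an assigned vertex other than $v$ has valence at least $4$, or if $v$ is assigned and has valence at least $5$, then all terms vanish. The remaining relations with $v$ assigned identify two trees with the same $\Gamma'^\cZ$. Any two trivalent trees with the same legs are connected by moves across $4$-valent vertices, so these relations identify all uncontracted trees with a given $\Gamma'^\cZ$. After this identification, the remaining relations with $v$ unassigned are those in the statement. Finally, $\pi_*[\Mb_{\Gamma'}]=[\Xb_{\Gamma'^\cZ}]$ for uncontracted $\Gamma'$, by Proposition~\ref{strata}.
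\end{proof}

\begin{thm}\label{ring}
The ring homomorphism $\pi^*:\CH^*(X)\to\CH^*(Y)$ is injective. Its image in degree $k$ consists of the classes having degree $0$ on every contracted $k$-dimensional stratum. The degree pairing gives $\CH^k(X)\cong\Hom(\CH_k(X),\bZ)$.
\end{thm}
\begin{proof}
The intersection pairings on $Y$ and $W$ are perfect. By the projection formula, $q_1^*-q_2^*$ is the transpose of $q_{1*}-q_{2*}$. So the kernel of the former is the annihilator of the image of the latter. Now apply Lemma~\ref{envelope} and Theorem~\ref{groups}.
\end{proof}

\subsection{Homology}
We now work over $\bC$. Contracted strata have zero class in $H_*(X)$. So $\pi^*$ maps $H^{2k}(X)$ into the subgroup $\CH^k(X)$ of $H^{2k}(Y)=\CH^k(Y)$. This defines a ring homomorphism $H^{2*}(X)\to\CH^*(X)$, which is given by evaluation on cycles.

\begin{definition}
The $b$-th \emph{residue complex} $\sC_{\bullet,b}(X)$ has terms
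\[\sC_{a,b}(X)=\bigoplus_{\substack{\Gamma\ \cZ\text{-stable}\\ d(\Gamma)=a}}H^{a-b}(U_\Gamma).\]
Suppose $\Gamma'$ is obtained by splitting an unassigned vertex of $\Gamma$, and $d(\Gamma')=a-1$. Then $U_{\Gamma'}=U_{\Gamma'^\cZ}$ is the interior of a boundary divisor of $\Ub_\Gamma$. The differential $\sC_{a,b}\to\sC_{a-1,b}$ is the sum of the residue maps along these divisors. Write $\sH_{a,b}(X)$ for the homology at $\sC_{a,b}(X)$.
\end{definition}

The filtration by the $X_{\le a}$ gives a spectral sequence
\begin{equation}\label{ss}
E^1_{a,b}=\bigoplus_{d(\Gamma)=a}H^\BM_{a+b}(X_\Gamma)=\sC_{a,b}(X)\ \Longrightarrow\ H_{a+b}(X),
\end{equation}
concentrated in $0\le b\le a$, with differentials $d^r:E^r_{a,b}\to E^r_{a-r,b+r-1}$. Under the proper map $\Ub_\Gamma\to X$, the preimage of $X_{\le a}\setminus X_{\le a-2}$ is the union of $U_\Gamma$ and the divisors $U_{\Gamma'}$ above. By naturality, $d^1$ is the residue differential up to sign. Thus the $\sC_{\bullet,b}(X)$ are complexes, and $E^2_{a,b}=\sH_{a,b}(X)$.

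The residues of $d\log u$ give the divisor of $u$, so Theorem~\ref{groups} says that
\[\sH_{k,k}(X)=\CH_k(X).\]
The edge map $E^2_{k,k}\to H_{2k}(X)$ is the cycle class map. The next lemma is what allows us to leave the prime $k+1$ uninverted.

\begin{lemma}\label{rowzero}
We have $\sH_{a,0}(X)=0$ for $a>0$, and $\sH_{0,0}(X)=\bZ$.
\end{lemma}
\begin{proof}
The row $b=0$ of \eqref{ss} makes sense for any locally closed union of strata. Let $f$ be either a forgetful map $\Mb_{0,m+1}\to\Mb_{0,m}$ or $\pi$. Then $f$ maps strata onto strata, so it induces a map of the complexes $\sC_{\bullet,0}$. We show that this map is a quasi-isomorphism; the lemma follows because $\Mb_{0,3}$ is a point. Filter by the dimension of the image stratum. It suffices to show, for each stratum $U$ of the target, of dimension $a$, that
\[\sC_{\bullet,0}(f^{-1}U)\to H^\BM_a(U)[a]\]
is a quasi-isomorphism.

Let $f$ be a forgetful map. Then $f^{-1}U$ is the disjoint union of a section and several $\bA^1$-bundles over $U$, one for each component of the curve. These bundles have no Borel--Moore homology in degrees $\le a+1$. So the section and $f$ induce inverse isomorphisms between $H^\BM_i(U)$ and $H^\BM_i(f^{-1}U)$ for $i\le a+1$. Let $U''\subset f^{-1}U$ be the union of the marked sections and nodes, and let $U'$ be its complement. They are the unions of the strata of dimension $a$ and $a+1$, respectively. Since $H^\BM_a(U')=0$, the long exact sequence gives
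\[0\to H^\BM_{a+1}(U')\to H^\BM_a(U'')\to H^\BM_a(U)\to0,\]
as required. This proves the lemma for every $\Mb_{0,m}$.

Let $f=\pi$ and $U=X_\Gamma$. By the K\"unneth formula, $\sC_{\bullet,0}(U_\Gamma\times F_\Gamma)$ is the tensor product of $H^\BM_a(U)[a]$ with the complexes $\sC_{\bullet,0}(\Mb_{0,P_v})$ for $v$ assigned. We have just shown that the latter are free resolutions of $\bZ$.
\end{proof}

For $j\ge1$, let $w_j$ be the largest integer $w$ such that $u^j=1$ for all $u\in(\bZ/w)^\times$. Then $w_j\bZ_p$ is the ideal generated by the elements $u^j-1$ with $u\in\bZ_p^\times$, and $p$ divides $w_j$ if and only if $p-1$ divides $j$. Set
\[N_k=w_1\cdots w_{k-1},\]
so that $N_0=N_1=1$, $N_2=2$ and $N_3=48$. The primes dividing $N_k$ are exactly the primes $p\le k$.

\begin{thm}\label{homology}
Let $k\ge0$.
\begin{enumerate}
\item There is a homomorphism $\varrho:H_{2k}(X)\to\CH_k(X)$ with $\varrho\circ\cl=N_k$. In particular, $N_k$ kills the kernel of $\cl$ and the cokernel of $H^{2k}(X)\to\CH^k(X)$.
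\item For $m\in\{2k,2k+1\}$ with $m>0$, we have
\[H_m(X)\otimes\bZ[1/k!]\cong\bigoplus_{b=1}^k\sH_{m-b,b}(X)\otimes\bZ[1/k!].\]
\item If $k\le1$, then $\cl:\CH_k(X)\to H_{2k}(X)$ is an isomorphism.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $A=\CH_k(X)$, a finitely generated group. Consider the cohomological version of \eqref{ss} with coefficients in $A$:
\[E_1^{a,b}=\Hom(\sC_{a,b}(X),A)\ \Longrightarrow\ H^{a+b}(X;A).\]
We have $E_2^{k,k}=\Hom(\CH_k(X),A)$. No differential enters this position, and $E_\infty^{k,k}$ is the image of the evaluation map $H^{2k}(X;A)\to\Hom(\CH_k(X),A)$.

The space $X$ and its strata are defined over $\bQ$. By comparison with \'etale cohomology, $\Gal(\overline\bQ/\bQ)$ acts on the spectral sequence tensored with $\bZ_p$. It acts on row $b$ by the scalar $\chi^{-b}$, by Lemma~\ref{arrangement}(2). Since $d_r$ changes the row by $r-1$, we get $(u^{r-1}-1)d_r=0$ for all $u\in\bZ_p^\times$. This holds for every $p$, so $w_{r-1}d_r=0$ for $r\ge2$. Hence
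\[w_{r-1}E_r^{k,k}\subseteq E_{r+1}^{k,k}\qquad\text{for }2\le r\le k.\]
For $r>k$, the differential leaving $E_r^{k,k}$ lands in a row $b\le0$, so it vanishes by Lemma~\ref{rowzero}. Thus $N_k\cdot\mathrm{id}_A$ lies in $E_\infty^{k,k}$, and any class in $H^{2k}(X;A)$ lifting it defines $\varrho$. For $\alpha\in\CH^k(X)$, the functional $\alpha\circ\varrho$ comes from a class in $H^{2k}(X)$, and that class maps to $N_k\alpha$.

(2) The groups are finitely generated, so it suffices to compare them after tensoring with $\bZ_p$ for each $p>k$. By Lemma~\ref{rowzero}, a nonzero differential $d^r$ of \eqref{ss} with $r\ge2$, entering or leaving total degree $m$, joins two of the rows $1,\dots,k$. As above, it is killed by $w_{r-1}$. This is a unit in $\bZ_p$, since $r-1\le k-1<p-1$. So $H_m(X)\otimes\bZ_p$ has a Galois-stable filtration with graded pieces $\sH_{m-b,b}(X)\otimes\bZ_p$ for $1\le b\le k$. Choose a Galois element whose image $u$ under $\chi$ is a primitive root modulo $p$. It acts on these pieces by the scalars $u,\dots,u^k$, which are distinct modulo $p$. Hence the filtration splits.

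(3) Injectivity follows from (1). Surjectivity is clear for $k=0$, and for $k=1$ it follows from $E^2_{2,0}=0$.
\end{proof}

\section{Examples}

\subsection{Simplicially Stable Spaces}\label{smooth}
Let $\cK$ be a simplicial complex on $S$ such that $S$ is not the union of two faces. Let $\cZ_\cK$ consist of the partitions having a block whose complement is in $\cK$. Then $X=\Mb_{0,S}(\cZ_\cK)$ is the smooth space $\Mb_{0,\cK}$ of~\cite{BB}. Its boundary divisors are the nodal divisors $D_I$, for $I,S\setminus I\notin\cK$, and the collision divisors $\Theta_{ij}$, for $\{i,j\}\in\cK$. The pushforward of a WDVV relation equates the sum of the divisors separating $ij$ from $st$ with the sum of those separating $is$ from $jt$. Here $\Theta_{ij}$ and $\Theta_{st}$ count as separating $ij$ from $st$.

\begin{proof}[Proof of Theorem~\ref{newman}]
Let $R$ be the ring with the stated presentation. The relations hold in $\CH^*(X)$, so there is a homomorphism $h:R\to\CH^*(X)$. For a stratum $X_\Gamma$, choose a spanning tree on each maximal set of coinciding markings. Let $m_\Gamma\in R$ be the product of the $\Theta_{ij}$ over the edges of these trees and of the $D_I$ over the nodes. The relations $\Theta_{ij}\Theta_{is}=\Theta_{ij}\Theta_{js}$ let us turn any spanning tree into a fixed star, so $m_\Gamma$ is independent of the choices. Smoothing parameters of nodes and differences of coordinates along the spanning trees are part of a local coordinate system, so $h(m_\Gamma)=[\Xb_\Gamma]$.

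If a boundary divisor $D$ does not contain $X_\Gamma$, then $D\cap\Xb_\Gamma$ is empty or is a closed stratum $\Xb_{\Gamma'}$ with one more node or collision. Accordingly $Dm_\Gamma$ is $0$ or $m_{\Gamma'}$. Choose $i,j,s,t$ in four distinct blocks at an unassigned vertex of $\Gamma$. Multiplying their WDVV relation by $m_\Gamma$ then gives the relation \eqref{wdvv} among the $m_{\Gamma'}$. By Theorem~\ref{groups}, the rule $[\Xb_\Gamma]\mapsto m_\Gamma$ defines an additive section of $h$.

It remains to see that the $m_\Gamma$ span $R$. Their span contains $1$, so it suffices to show that it contains $Dm_\Gamma$ when $D\supseteq X_\Gamma$. If $D$ corresponds to a node, choose $i,j$ behind two other special points of one adjacent component, and $s,t$ behind two other special points of the other. If $D=\Theta_{ij}$, choose $s,t$ behind two other special points of the component carrying $i$ and $j$. In both cases, $D$ is the only divisor in the WDVV relation for $i,j,s,t$ which contains $X_\Gamma$, and it occurs once. So $D$ is a combination of divisors not containing $X_\Gamma$, and $h$ is an isomorphism.

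Since $X$ is smooth and $\pi$ is birational, $\pi_*\pi^*=\mathrm{id}$ on Chow groups and on cohomology. So the cycle class map of $X$ is a retract of that of $\Mb_{0,S}$, and is an isomorphism.
\end{proof}

\subsection{Torsion and Odd Homology}
For the rest of the paper we work over $\bC$. Allowing triple points is already enough to encode any two-dimensional complex.

\begin{proof}[Proof of Theorem~\ref{sharp}(1)]
Cut each edge of $K$ in two, and each triangle into three squares. The vertex set $V$ of the resulting square complex is the set of simplices of $K$. Its $1$-skeleton is bipartite by parity of dimension, and a square is determined by its vertices. Regard edges and squares as subsets of $V$.

Put $S=V\sqcup\{\infty\}$. Let $\mathcal T$ be the set of partitions $T=\{e,e',S\setminus(e\cup e')\}$, where $e$ and $e'$ are opposite edges of a square. No block of such a partition is the complement of a block of another. So two of them never occur at adjacent vertices, and $\mathcal T$ is an extremal assignment. Set $S'=S\sqcup\{z\}$, $Y=\Mb_{0,S'}$ and $X=\Mb_{0,S'}(\mathcal T^{S'})$.

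The only partitions in $\mathcal T^{S'}$ with more than three blocks are the $T\cup\{\{z\}\}$. Each gives a closed stratum $E_T=\bP^1\times Z_T$ of $Y$, where $Z_T$ parameterizes the three tails. The $E_T$ are disjoint, since $E_T$ lies over the locus where $z$ is at a triple point of type $T$. The map $\pi$ collapses the $\bP^1$ factors and is injective elsewhere. Let $c_T\in\CH_1(Y)$ be the class of such a $\bP^1$, and consider
\[c:\bZ^{\mathcal T}\to\CH_1(Y)=H_2(Y),\qquad T\mapsto c_T.\]
By Theorem~\ref{groups}, $\CH_1(X)=\operatorname{coker}c$. Since $Y$ and the $Z_T$ have no odd homology, the Mayer--Vietoris sequence
\[0\to H_3(X)\to\bigoplus_TH_2(E_T)\to H_2(Y)\oplus\bigoplus_TH_2(Z_T)\]
gives $H_3(X)=\ker c$.

For an edge or square $I$, fix a general curve in $D_I\subset\Mb_{0,S}$. Let $\phi_I\in\CH_1(Y)$ be the class of the curve traced out as $z$ moves along the tail marked by $I$. For edges or squares $I$ and $J$, the number $\phi_I\cdot D_J$ is $1$ if $I=J$ and $0$ otherwise; the intersection occurs when $z$ reaches the node. So the $\phi_I$ are part of a basis of $\CH_1(Y)$. Degenerating the tail marked by a square gives
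\[c_T=\phi_{e\cup e'}-\phi_e-\phi_{e'}.\]
A square with pairs of opposite edges $e,e'$ and $f,f'$ contributes two such classes. One of them eliminates $\phi_{e\cup e'}$, and their difference is $\pm(\phi_e+\phi_{e'}-\phi_f-\phi_{f'})$. If edges are oriented from even to odd vertices, this is the cellular boundary of the square. Hence $\ker c\cong H_2(K)$. The cokernel of $c$ is the sum of a free group and the group of cellular $1$-chains modulo boundaries, and the latter is the sum of $H_1(K)$ and a free group.
\end{proof}

\subsection{Necessity of Inverting Small Primes}
Fix $k$ and a prime $p\le k$. Set
\[\ell=2k-1,\qquad r=p\ell+2,\qquad \#S=(p+1)r-1.\]
For $I\subseteq S$, let $\sigma(I)=\lfloor\#I/r\rfloor$, so that $\sigma(I)+\sigma(S\setminus I)=p$. The \emph{degree}
\[\deg P=p-\sum_{I\in P}\sigma(I)\]
of a partition is then nonnegative and additive under edge contraction. So the partitions of degree $0$ with at least three blocks form an extremal assignment $\cZ$. Let $S'=S\sqcup\{z\}$, and let
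\[f:X=\Mb_{0,S'}(\cZ^{S'})\to B=\Mb_{0,S}(\cZ)\]
be the universal curve. For $p=k=2$, the space $X$ compactifies $\M_{0,24}$. Assignments of this kind come from the GIT quotients of pointed rational normal curves of degree $p$ constructed by Giansiracusa, Jensen and Moon~\cite[Sections 3 and 5]{GJM}; we will not need that description.

Call a subset of $S'$ \emph{heavy} if it contains at least $r$ elements of $S$, and \emph{light} otherwise. A partition in $\cZ^{S'}$ has between $1$ and $p$ heavy blocks. They contain at least $pr$ elements of $S$, so the union of the light blocks is light.

Let $\cK$ be the complex of light subsets of $S$. Let $\mathcal C$ be the universal curve over $\Mb_{0,\cK}$, and let $\nu:\Mb_{0,S'}\to\mathcal C$ be the contraction. Fix $y\in S$. Its section $\Sigma\subset\mathcal C$ is a Cartier divisor with $[\Sigma]^2=-\psi[\Sigma]$, where $\psi$ is the class of the cotangent line at $y$. Put $\theta=\nu^*[\Sigma]$ and
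\[\alpha=\nu^*(\psi^{k-1}[\Sigma])=(-1)^{k-1}\theta^k\in\CH^k(\Mb_{0,S'}).\]

\begin{lemma}\label{descends}
The class $\alpha$ lies in $\CH^k(X)$.
\end{lemma}
\begin{proof}
Let $P\in\cZ^{S'}$ have at least four blocks. Consider the closed stratum $\Mb_{0,P}\times T$, where $T$ parameterizes the tails marked by the blocks of $P$. Every contracted stratum has the form $\Mb_{0,P}\times T'$ for some such $P$ and some $T'\subseteq T$. By Theorem~\ref{ring}, it suffices to show that the restriction of $\alpha$ to $\Mb_{0,P}\times T$ is pulled back from $T$.

Let $t\in T$ be general. If $P$ has only one heavy block, then $\nu$ is constant on $\Mb_{0,P}\times\{t\}$. If $y$ lies in a heavy block, then $\nu$ does not contract the smooth tail carrying $y$, so $\nu(\Mb_{0,P}\times\{t\})$ misses $\Sigma$. In both cases the divisor class $\theta$ vanishes on $\Mb_{0,P}\times\{t\}$. So $\theta$ is pulled back from $T$, and so is $\alpha$.

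In the remaining case, $P$ has $h$ heavy blocks with $2\le h\le p$, and $y$ lies in a light block. The $\cK$-stable curves over $\Mb_{0,P}\times T$ then have nodes $q_1,\dots,q_h$ cutting off the heavy blocks, and $y$ lies on the subcurve $Z$ between them. Residues at the $q_i$ identify $H^0(Z,\omega_Z(\sum q_i))$ with a fixed vector space of dimension $h-1$. Every component of $Z$ lies on the chain joining two of the $q_i$, since otherwise the curve would have a light tail. The differential with residues $1$ and $-1$ at these two points vanishes nowhere on that chain. So the cotangent line at $y$ is generated by $h-1$ global sections on $\Mb_{0,P}\times T$, and $\psi^{h-1}=0$ there. Since $h\le p\le k$, the class $\alpha$ restricts to $0$.
\end{proof}

Next we build a family of curves in which $p$ branches are permuted. Let $G\subset\bC^\times$ be the group generated by $\zeta=e^{2\pi i/p}$. Let $B^\circ\subset B$ be the open locus of smooth curves. It parameterizes configurations on $\bP^1$ in which no $r$ markings coincide, so it is also an open subset of $\Mb_{0,\cK}$.

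\begin{lemma}\label{family}
There are a $(2k-2)$-connected finite complex $\widetilde L$ with a free $G$-action, and homotopic maps $\rho_0,\rho_1$ from $L=\widetilde L/G$ to $B$, with the following properties.
\begin{enumerate}
\item The pullback of $X$ along $\rho_0$ is $\widetilde L\times_GC_0$, where $C_0$ is a union of $p$ lines through a point, permuted cyclically by $G$.
\item The map $\rho_1$ lands in $B^\circ$, and the cotangent line at $y$ pulls back to the line bundle associated with a faithful character of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t\ne0$, let $C_t\subset(\bP^1)^p$ be the image of the embedding
\[\lambda\mapsto\Big(\frac{t}{\zeta^a\lambda-1}\Big)_{a\in\bZ/p}\]
of $\bP^1$. Let $C_0$ be the union of the coordinate lines through the origin $o$. The flat limit of $C_t$ as $t\to0$ contains $C_0$ and has the same Hilbert polynomial, so the $C_t$ form a flat family over $\bA^1$. The group $G$ acts by permuting the coordinates cyclically. For $t\ne0$ this is the action $\lambda\mapsto\zeta\lambda$, and $o$ is the fixed point $\lambda=\infty$.

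For real $s,t\ge0$, not both zero, let $\gamma_t(s)\in C_t$ be the point with $0$-th coordinate $s$ and $a$-th coordinate
\[\frac{st}{(\zeta^a-1)s+\zeta^at}\qquad(a\ne0).\]
For $s,t>0$ this is the point $\lambda=1+t/s$. The denominator does not vanish, because $\zeta^{-a}-1$ has negative real part. By homogeneity, setting $\gamma_0(0)=o$ makes $\gamma_t(s)$ continuous in $(s,t)$. We have $\gamma_t(0)=o$, and for fixed $t$ the points $g\gamma_t(s)$, with $g\in G$ and $s>0$, are distinct from each other and from $o$.

Let $\Delta$ be the simplex with vertex set $G$. For $x\in\Delta$, choose $g\in G$ whose barycentric coordinate is largest, and let $u(x)$ be the difference between the two largest coordinates. For $i\ge1$, the map
\[\beta_{t,i}:\Delta\to C_t,\qquad x\mapsto g\gamma_t(i\,u(x))\]
is well defined and $G$-equivariant, and is continuous in $(x,t)$.

Put $m=r+\ell$, and let $\widetilde L$ be the $\ell$-skeleton of the polytope $\Delta^m$. It is $(\ell-1)$-connected. For $x=(x_1,\dots,x_m)\in\widetilde L$, at least $r$ of the $x_i$ are vertices of $\Delta$. In particular the diagonal action of $G$ is free. Since $\#S=pm+1$, we can identify $S\setminus\{y\}$ with $G\times\{1,\dots,m\}$. For $x\in\widetilde L$ and $t\in[0,1]$, mark $C_t$ by placing $y$ at $o$ and $(g,i)$ at $g\beta_{t,i}(x_i)$.

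We check that this pointed curve is $\cZ$-stable. The markings $(g,i)$ with $x_i$ a vertex are distinct from each other and from $y$. There are at most $p\ell$ other markings $(g,i)$. So at most $p\ell+1=r-1$ markings coincide, which settles the case $t>0$. For $t=0$, each line carries at least $r$ markings away from $o$, hence fewer than $2r$. In the dual graph, each line therefore has degree $1$, while $o$ and the other collision points have degree $0$, as required.

The $\cZ$-stable configurations form an open subset of a fiber power of the family $(C_t)$, and this subset maps to $B$. So we get a continuous map $\widetilde L\times[0,1]\to B$. Replacing $x$ by $gx$ moves all markings by the automorphism $g$ of $C_t$. Hence the map descends to a homotopy $\rho_t:L\to B$, and the pullback of $X$ along $\rho_t$ is $\widetilde L\times_GC_t$. Both properties follow.
\end{proof}

\begin{prop}\label{nolift}
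No class in $H^{2k}(X;\bF_p)$ agrees with $\alpha$ modulo $p$ on $\CH_k(X)$.
\end{prop}
\begin{proof}
All cohomology in this proof has coefficients in $\bF_p$. Suppose $a$ is such a class. Then $\pi^*a=\alpha$ in $H^{2k}(\Mb_{0,S'})$. The open set $X^\circ=f^{-1}(B^\circ)$ is smooth and is also an open subset of $\mathcal C$. Over it, $\pi$ agrees with $\nu$. Pullback along a proper birational map of smooth varieties is injective on cohomology, so
\[a|_{X^\circ}=\psi^{k-1}[\Sigma].\]
Let $b\in H^{2k-2}(B,R^2f_*\bF_p)$ be the image of $a$ under the edge map of the Leray spectral sequence. Since $f$ is flat with reduced fibers, evaluation on the fundamental classes of the fibers is a map of sheaves $\Tr:R^2f_*\bF_p\to\bF_p$. The class $\Tr(b)\in H^{2k-2}(B)$ restricts to $\psi^{k-1}$ on $B^\circ$.

By Lemma~\ref{family}(2), $\rho_1^*\Tr(b)$ is the image of $e^{k-1}\in H^{2k-2}(G)$, where $e$ is the first Chern class of a faithful character. All powers of $e$ are nonzero. The map $H^{2k-2}(G)\to H^{2k-2}(L)$ is injective, since $\widetilde L$ is $(2k-2)$-connected. So $\rho_1^*\Tr(b)\ne0$.

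By Lemma~\ref{family}(1) and proper base change, $\rho_0^*R^2f_*\bF_p$ is the pushforward of the constant sheaf along $\widetilde L\to L$. So $\rho_0^*b$ lies in $H^{2k-2}(\widetilde L)$, which vanishes because $k\ge2$. Thus $\rho_0^*\Tr(b)=0$. This is a contradiction, since $\rho_0$ and $\rho_1$ are homotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(2)]
By Lemma~\ref{descends} and Proposition~\ref{nolift}, the class $\alpha$ defines a functional on $\CH_k(X)/p$ which does not factor through $H_{2k}(X;\bF_p)$. Since $H_{2k}(X)/p$ injects into $H_{2k}(X;\bF_p)$, there is a class
\begin{equation}\label{xi}
\xi\in\CH_k(X)\quad\text{with}\quad\cl(\xi)\in pH_{2k}(X)\quad\text{and}\quad p\nmid\deg(\alpha\cap\xi).
\end{equation}
This proves the first assertion. By Proposition~\ref{nolift}, no multiple of $\alpha$ by an integer prime to $p$ comes from $H^{2k}(X)$, which proves the second. Finally, $H^2(X)\to\CH^1(X)$ is surjective by Theorem~\ref{homology}. So every polynomial in $\CH^1(X)$ comes from cohomology, and $\alpha$ is not such a polynomial.
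\end{proof}

\subsection{Homologically Trivial Cycles}
We combine the two preceding examples.

\begin{proof}[Proof of Theorem~\ref{sharp}(3)]
Since $p\le k-1$, there is a space $X_1=\Mb_{0,S_1}(\cZ_1)$ with classes $\alpha\in\CH^{k-1}(X_1)$ and $\xi\in\CH_{k-1}(X_1)$ as in \eqref{xi}. By Theorem~\ref{sharp}(1), there is a space $X_2=\Mb_{0,S_2}(\cZ_2)$ with a class $\tau\in\CH_1(X_2)$ of order $p$. The product $\xi\times\tau$ is homologically trivial, because $\cl(\xi)$ is divisible by $p$. It has order $p$ in $\CH_k(X_1\times X_2)$, because capping it with $\alpha$ and pushing forward to $X_2$ gives $\deg(\alpha\cap\xi)\,\tau\ne0$.

It remains to realize $X_1\times X_2$ as a retract of a modular compactification. Put $S=S_1\sqcup S_2$ and $X=\Mb_{0,S}(\cZ_1^S\cap\cZ_2^S)$. Write $\pi,\pi_1,\pi_2$ for the contractions, and let
\[\varphi:\Mb_{0,S}\to\Mb_{0,S_1}\times\Mb_{0,S_2}\]
be the forgetful map. Fix $y_i\in S_i$. Define a section $j$ of $\varphi$ by attaching the two curves, at their points $y_1$ and $y_2$, to a fixed four-pointed line whose other two points are labeled $y_1$ and $y_2$.

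A component assigned by $\cZ_i$ stays assigned after this gluing, since its partition has a single block on the other set. So $\pi j$ is constant on the fibers of $\pi_1\times\pi_2$, and it descends to a continuous map $\bar\jmath:X_1\times X_2\to X$. In the other direction, forgetting to $S_i$ either collapses an assigned component or turns it into one assigned by $\cZ_i$. So $(\pi_1\times\pi_2)\varphi$ lowers the dimension of every contracted stratum. By Theorem~\ref{groups}, it induces a homomorphism $\bar\varphi_*:\CH_k(X)\to\CH_k(X_1\times X_2)$.

Lift $\xi$ and $\tau$ to classes $\tilde\xi$ and $\tilde\tau$ on $\Mb_{0,S_1}$ and $\Mb_{0,S_2}$, and set $\eta=\pi_*j_*(\tilde\xi\times\tilde\tau)$. Then $\cl(\eta)=\bar\jmath_*\cl(\xi\times\tau)=0$, so $\eta$ is torsion by Theorem~\ref{homology}(1). Since $\bar\varphi_*\eta=\xi\times\tau$ has order $p$, some multiple of $\eta$ has order $p$.
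\end{proof}

\end{document}
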